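\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\begin{document}

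\title{The trifocal ideal by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aholt and Oeding showed by computer that the ideal of the trifocal variety is minimally generated by 10 cubics, 81 quintics and 1980 sextics. We deduce their theorem from Bott's theorem on the projective plane and two short exact sequences, with no machine computation and no classification of orbits.
\end{abstract}
\maketitle

\section{Introduction}

A camera in multiview geometry is a linear projection $\PP^3\dashrightarrow\PP^2$, given by a $3\times4$ matrix of rank 3. The relative position of three cameras $A_1,A_2,A_3$ is recorded by their \emph{trifocal tensor} \cite[Ch.~15]{HZ}. Up to a sign depending on $k$, its entry $T_{ijk}$ is the determinant formed from row $i$ of $A_1$, row $j$ of $A_2$, and the two rows of $A_3$ other than row $k$. The \emph{trifocal variety} $X\subset\PP^{26}$ is the Zariski closure of the set of these tensors. We work over $\CC$.

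Polynomial constraints on trifocal tensors were given by Papadopoulo and Faugeras \cite{PF}, and Alzati and Tortora \cite{AT} found equations defining $X$ as a set. The ideal was determined by Aholt and Oeding \cite{AO}. Our purpose is to give a short proof of their result.

\begin{theorem}[Aholt--Oeding]\label{thm:main}
A minimal homogeneous generating set of the prime ideal $I(X)$ consists of $10$ cubics, $81$ quintics and $1980$ sextics.
\end{theorem}

As far as we know, the proof in \cite{AO} has remained the only one. It finds the generators by a computer search through degree 9. To show that they generate a prime ideal, it uses Nurmiev's classification of the orbits of $3\times3\times3$ tensors and their closures, a numerical computation of the degree of $X$, and several Gr\"obner bases, one of which took about 45 hours. The proof below uses none of this. It also explains the number of sextics, which arises as $840+840+300$ from three subspace varieties along which $X$ is not normal.

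The general plan is borrowed from Sam's work on Kalman varieties \cite{Sam}, continued by Huang \cite{Huang}. There one resolves the normalization of a coordinate ring by the geometric technique of Kempf, Lascoux and Weyman \cite{Weyman}, recognizes the quotient of the two rings from its presentation, and reads off the equations from the syzygies of that quotient. What is new here is the description of the quotient for the trifocal variety, and the count that follows from it.

\section{Outline}

Let $R$ be the homogeneous coordinate ring of $X$. In Section~\ref{sec:linear} we sweep out $X$ by linear spaces, which embeds $R$ in a ring $\tR$. The first syzygies of $\tR$ are found in Section~\ref{sec:rep}. In Section~\ref{sec:sub} we do the same for three modules $K_A$, $K_B$ and $L$ supported on subspace varieties. The main step, in Section~\ref{sec:quotient}, connects these by exact sequences
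\begin{gather}
0\to R\to\tR\to N\to0,\label{eq:ses1}\\
0\to K_A\oplus K_B\to N\to L\to0.\label{eq:ses2}
\end{gather}
The first defines $N$, and the second comes from the associativity of matrix multiplication. In Section~\ref{sec:proof} we count the generators, by Hilbert series in degrees at most 5 and by the long exact sequences of $\Tor$ in all higher degrees.

\section{The trifocal variety as a union of linear spaces}\label{sec:linear}

Let $A,B,C$ be 3-dimensional vector spaces. We regard a tensor as a trilinear form on $A\times B\times C$, so that the coordinates $T_{ijk}$ are a basis of $W=A\otimes B\otimes C$. (Our $C$ is the $C^*$ of \cite{AO}.) Put
\[
S=\Sym W,\qquad I=I(X),\qquad R=S/I,
\]
and $G=\SL(A)\times\SL(B)\times\SL(C)$.

A change of coordinates on $\PP^3$ only rescales a trifocal tensor, so we may assume that $A_1=(P\mid a)$, $A_2=(Q\mid b)$ and $A_3=(\Id\mid0)$. After absorbing signs in the columns of $P$ and $Q$, we get the standard formula
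\[
T_{ijk}=P_{ik}b_j-a_iQ_{jk}.
\]
Fix nonzero $a\in A^*$ and $b\in B^*$. As $P$ and $Q$ vary, we obtain exactly the forms vanishing on $\ker a\times\ker b\times C$. These linear spaces are the fibers of a vector bundle $\widetilde X$ over $\Gr(2,A)\times\Gr(2,B)$. The map $\widetilde X\to W^*$ is proper, so its image is the affine cone over $X$. In particular $X$ is stable under $G$ and under the exchange of $A$ and $B$, and its cone contains
\begin{equation}\label{eq:fiber}
\{T\mid T_{ijk}=0\text{ whenever }i\ge2\text{ and }j\ge2\}.
\end{equation}
Let $\tR$ be the ring of regular functions on $\widetilde X$. The kernel of $S\to\tR$ is $I$, and setting $N=\tR/R$ gives \eqref{eq:ses1}.

A $3\times3$ matrix with a $2\times2$ block of zeros is singular. Hence $I$ contains the ten cubics $f_m$ defined by
\begin{equation}\label{eq:cubics}
\det\Big(\sum_kx_kT_{ijk}\Big)_{i,j}=\sum_{|m|=3}f_m\,x^m.
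\end{equation}

\begin{lemma}\label{lem:nosyz}
If $\sum q_mf_m=0$ with all $q_m\in S$ of degree at most $2$, then all $q_m$ are zero.
\end{lemma}

\begin{proof}
Say that $T_{ijk}$ lies in the cell $(i,j)$, and call the support of a $3\times 3$ permutation matrix a transversal. Suppose that some $q_m$ contains a monomial. Its variables lie in a set $\Sigma$ of at most two cells. The nine cells split into three disjoint transversals, so some transversal $\sigma$ misses $\Sigma$. If $\Sigma$ is contained in a transversal $\tau$, choose $\sigma$ to miss all of $\tau$. Distinct transversals share at most one cell, so $\sigma$ is the only transversal in $\Sigma\cup\sigma$.

Set all variables outside $\Sigma\cup\sigma$ to zero. Up to sign, the $f_m$ become the coefficients $\bar f_m$ of a product of three generic linear forms. They involve only the variables in $\sigma$, and they are linearly independent because such products span all cubics. The part of the relation of degree 3 in these variables is $\sum\bar q_m\bar f_m=0$, where $\bar q_m$ is the part of $q_m$ involving only variables in $\Sigma$. Thus every $\bar q_m$ is zero, contrary to the choice of $\Sigma$.
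\end{proof}

\section{Syzygies using Representation Theory}\label{sec:rep}

\subsection{Standard tools}
We write $[\lambda,\mu,\nu]$ for the irreducible $G$-module $\Sc_\lambda A\otimes\Sc_\mu B\otimes\Sc_\nu C$, and a sum inside the brackets denotes a direct sum. A module in degree $d$ is always labeled by partitions of $d$. For instance, in degree 6 the label $222$ is the trivial representation of $\SL(3)$. Recall that $\dim\Sc_{p,q,r}\CC^3=(p-q+1)(q-r+1)(p-r+2)/2$.

We use the Cauchy and Pieri formulas \cite{FH}. The multiplicity of $[\lambda,\mu,\nu]$ in $\Sym^kW$ is that of $\chi^\nu$ in the product $\chi^\lambda\chi^\mu$ of characters of $\mathfrak S_k$. For $\bw kW$ one replaces $\nu$ by its conjugate, and the same rules hold for vector bundles. Apart from products with the trivial and sign characters, we need only
\begin{align}
(\chi^{k-1,1})^2&=\chi^{k}+\chi^{k-1,1}+\chi^{k-2,2}+\chi^{k-2,1,1}\qquad(k=3,4,5),\label{eq:kron1}\\
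(\chi^{222})^2&=\chi^6+\chi^{42}+\chi^{222}+\chi^{3111},\label{eq:kron2}
\end{align}
where $\chi^{k-2,2}$ is omitted for $k=3$; see the tables in \cite{JK}.

For a graded $S$-module $M$, put $\Tor_i(M)=\Tor_i^S(M,\CC)$. Thus $\Tor_1(R)=I/S_1I$ is the space of minimal generators of $I$.

\begin{theorem}[{\cite[Theorems 5.1.2 and 5.4.1]{Weyman}}]\label{thm:KLW}
Let $Y$ be a product of Grassmannians of $A$, $B$ or $C$. Let $0\to\xi\to W\otimes\cO_Y\to\eta\to0$ be an exact sequence of $G$-equivariant vector bundles, and let $\cV$ be another equivariant bundle. Consider the $S$-module $M=\bigoplus_{d\ge0}H^0(\cV\otimes\Sym^d\eta)$, with the $d$-th summand placed in degree $d+s$. If $H^j(\cV\otimes\bw k\xi)=0$ whenever $j>k$, then, as $G$-modules,
\[
\Tor_i(M)_{k+s}\cong H^{k-i}(\cV\otimes\bw k\xi).
\]
\end{theorem}

Our Grassmannians are all projective planes. Their tautological sequences are
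\begin{gather*}
0\to\cR\to A\otimes\cO\to\cO(1)\to0\quad\text{on }\Gr(2,A),\\
0\to\cL\to A\otimes\cO\to\cQ\to0\quad\text{on }\Gr(1,A),
\end{gather*}
with $\cR$ and $\cQ$ of rank 2. By Bott's theorem \cite[Corollary 4.1.9]{Weyman}, the following table lists all nonzero cohomology groups, for $p\ge q$.
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{\Sc_{p,q}\cR\otimes\cO(m)}&\multicolumn{2}{c}{\Sc_{p,q}\cQ\otimes\cL^m}\\ \hline
H^0&\Sc_{m,p,q}A&p\le m&\Sc_{p,q,m}A&m\le q\\
H^1&\Sc_{p-1,m+1,q}A&q\le m+1<p&\Sc_{p,m-1,q+1}A&q<m-1\le p\\
H^2&\Sc_{p-1,q-1,m+2}A&q\ge m+3&\Sc_{m-2,p+1,q+1}A&m\ge p+3
\end{array}
\]

\subsection{The ring $\tR$}
Put $U=[11,11,11]$ and
\[
F=[21,21,111]\oplus[21,111,21]\oplus[111,21,21]\oplus[111,111,21+111].
\]
Call an irreducible module in degree 6 \emph{exceptional} if at least two of its three labels are $222$. We will be able to ignore these modules until Lemma~\ref{lem:exc}.

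\begin{prop}\label{prop:tR}
The $S$-module $\tR$ is minimally generated by $1$ and a copy of $U$ in degree $2$. We have $\Tor_1(\tR)=[111,111,3]\oplus F$, in degree $3$, and every constituent of $\Tor_2(\tR)_6$ is exceptional. The Hilbert series satisfies
\[
(1-t)^{27}H_{\tR}(t)\equiv1+27t^2-211t^3+486t^4-324t^5\pmod{t^6}.
\]
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:KLW} on $\Gr(2,A)\times\Gr(2,B)$, with $\xi=\cR_A\otimes\cR_B\otimes C$, $\cV=\cO$ and $s=0$. The bundle $\bw k\xi$ is a sum of bundles $\Sc_\lambda\cR_A\otimes\Sc_\mu\cR_B\otimes\Sc_\nu C$ with $\lambda,\mu,\nu\vdash k$. For $k\ge1$, the only cohomology of $\Sc_\lambda\cR$ is
\begin{itemize}
\item $H^1=\Sc_{k-1,1}A$, when $\lambda=(k)$ and $k\ge2$;
\item $H^1=\Sc_{k-2,1,1}A$, when $\lambda=(k-1,1)$ and $k\ge3$;
\item $H^2=\Sc_{\lambda_1-1,\lambda_2-1,2}A$, when $\lambda_2\ge3$.
\end{itemize}
So $\xi$ has no cohomology, and for $2\le k\le5$ the bundle $\bw k\xi$ has only $H^2$. By \eqref{eq:kron1}, it is as follows.
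\[
\begin{array}{c|l|c}
k&H^2(\bw k\xi)=\Tor_{k-2}(\tR)_k&\dim\\ \hline
2&U&27\\
3&[111,111,3]\oplus F&211\\
4&[31,211,211]\oplus[211,31,211]\oplus[211,211,31+22+211]&486\\
5&[311,311,311+221]&324
\end{array}
\]
The base has dimension 4, so the terms with $k\ge6$ contribute only to $\Tor_i$ with $i\ge2$. Finally $\Tor_2(\tR)_6=H^4(\bw6\xi)$ comes from $\lambda=\mu=(3,3)$, so its constituents have the form $[222,222,\nu]$.
\end{proof}

\section{Modules on subspace varieties}\label{sec:sub}

The subspace variety $\Sub_{p,q,r}$ consists of the tensors whose three flattenings have ranks at most $p,q,r$.

\subsection{A module on $\Sub_{1,3,3}$}
Let $v_i$ and $w^i$ be dual bases of $A$ and $A^*$, and let $z_{jk}$ be the basis of $B\otimes C$. Make
\[
\Lambda=\CC[w,v,z]\big/\big(\textstyle\sum_iw^iv_i\big)
\]
an $S$-algebra by $T_{ijk}\mapsto v_iz_{jk}$. Let $K_A\subset\Lambda$ be the $S$-submodule generated by the products $w^iv_p$, which we place in degree 3. Thus $(K_A)_{d+3}$ is the space of forms of degree $(1,d+1,d)$ in $(w,v,z)$:
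\begin{equation}\label{eq:K}
(K_A)_{d+3}=\frac{A^*\otimes\Sym^{d+1}A}{\Sym^dA}\otimes\Sym^d(B\otimes C).
\end{equation}
Its dimensions in degrees $3,4,5$ are $8$, $135$, $1080$. Define $K_B$ by exchanging $A$ and $B$.

\begin{prop}\label{prop:K}
$\Tor_1(K_A)$ lies in degree $4$, and $\Tor_2(K_A)$ lies in degrees $5$ and $6$. Moreover
\[
\Tor_2(K_A)_6=[33,411,222]\oplus[33,321,321]\oplus[33,222,411],
\]
which has dimension $840$.
\end{prop}

\begin{proof}
On $\Gr(2,A)$, the dual of the tautological sequence identifies the quotient in \eqref{eq:K} with $H^0(\cR^*(d+1))$. So $K_A$ is the module of Theorem~\ref{thm:KLW} for $\xi=\cR\otimes B\otimes C$, $\cV=\cR^*(1)\cong\cR(2)$ and $s=3$. The bundle $\cV\otimes\bw k\xi$ is a sum of bundles $\Sc_{p,q}\cR\otimes\cO(2)$ with $p+q=k+1$. A nonzero $H^1$ requires $p\ge4$, hence $k\ge3$. A nonzero $H^2$ requires $q\ge5$, hence $k\ge9$. So the theorem applies. The groups $H^0$ give $\Tor_i$ in degree $i+3$, and the only other contribution with $i\le2$ is
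\[
H^1(\cV\otimes\bw3\xi)=H^1(\Sc_4\cR\otimes\cO(2))\otimes\bw3(B\otimes C)=\Sc_{33}A\otimes\bw3(B\otimes C).
\]
This has dimension $10\cdot84$, and Cauchy's formula decomposes it as stated.
\end{proof}

\subsection{A module on $\Sub_{2,2,2}$}
On $\Gr(1,A)\times\Gr(1,B)\times\Gr(1,C)$ take
\[
\eta=\cQ_A\otimes\cQ_B\otimes\cQ_C,\qquad\cV=\det\cQ_A\otimes\det\cQ_B\otimes\det\cQ_C,
\]
and let $L=\bigoplus_dH^0(\cV\otimes\Sym^d\eta)$, with the $d$-th summand in degree $d+2$. Without the twist by $\cV$, this is the construction used for $\Sub_{2,2,2}$ in \cite{LM,LW}. Note that $L$ is symmetric in all three of $A,B,C$.

By Bott's theorem, $L_{d+2}$ is obtained by decomposing $\Sym^d(\CC^2\otimes\CC^2\otimes\CC^2)$ and adding $(1,1)$ to each label. Writing $\mathfrak S_3.[\lambda,\mu,\nu]$ for the sum over the distinct permutations of the labels, we get $L_2=U$, $L_3=[21,21,21]$, and
\begin{align*}
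L_4&=[31,31,31]\oplus\mathfrak S_3.[31,22,22],\\
L_5&=[41,41,41]\oplus\mathfrak S_3.[41,32,32]\oplus[32,32,32].
\end{align*}
The dimensions are $27$, $512$, $4995$, $33399$.

\begin{prop}\label{prop:L}\
\begin{enumerate}
\item[(a)] $\Tor_0(L)$ lies in degree $2$, $\Tor_1(L)$ in degree $3$, and $\Tor_2(L)$ in degrees $4$ and $6$.
\item[(b)] Apart from exceptional constituents, $\Tor_3(L)_6$ is zero and $\Tor_2(L)_6$ is $\mathfrak S_3.[33,33,222]$, which has dimension $300$.
\item[(c)] $\Tor_2(L)_6$ does not contain $[222,222,222]$.
\end{enumerate}
\end{prop}

\begin{proof}
Pass from $W$ to $\eta$ one factor at a time. This filters $\xi$ with quotients $\cL_A\otimes B\otimes C$, $\cQ_A\otimes\cL_B\otimes C$ and $\cQ_A\otimes\cQ_B\otimes\cL_C$. So $\cV\otimes\bw k\xi$ is filtered with quotients
\[
\cE_{abc}=\cV\otimes\cL_A^a\cL_B^b\cL_C^c\otimes\bw a(B\otimes C)\otimes\bw b(\cQ_A\otimes C)\otimes\bw c(\cQ_A\otimes\cQ_B),
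\]
where $a+b+c=k$. Each $\cE_{abc}$ is a direct sum of terms, each the product of a constant $G$-module and one bundle $\Sc_{p,q}\cQ\otimes\cL^m$ from each plane. Here $q\ge1$, and on the planes of $A,B,C$ respectively
\[
m=a,\ b,\ c,\qquad p+q=2+b+c,\ \ 2+c,\ \ 2.
\]
On a given plane, a nonzero $H^2$ requires $m\ge4$. A nonzero $H^1$ requires $m\ge3$ and $p\ge2$, and $p\ge2$ forces a later one of the exponents $a,b,c$ to be positive.

Hence there is no higher cohomology for $k\le3$. For $k\ge4$, suppose that a term has $H^j\ne0$ with $j>0$. If just one plane contributes to $j$, then $j\le2$. If several do, then $j\le k-4$, since each contributes at most $m-2$. So $k-j\ge3$ unless $(k,j)=(4,2)$. Theorem~\ref{thm:KLW} applies and gives (a).

Degree 6 corresponds to $k=4$, and $\Tor_3(L)_6$ and $\Tor_2(L)_6$ are $H^1$ and $H^2$ of $\cV\otimes\bw4\xi$. Higher cohomology now occurs on one plane only, with $(p,q,m)=(2,1,3)$ or $(1,1,4)$, and in both cases it is $\Sc_{222}$. There are three possibilities.
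\begin{itemize}
\item It occurs on the plane of $A$. Then the first label is $222$.
\item It occurs on the plane of $B$. Then $a=0$, so $B$ does not appear in the constant factor, and the second label is $222$.
\item It occurs on the plane of $C$. Then we have $H^2(\cE_{004})=[33,33,222]$.
\end{itemize}
Consider the modules $[\lambda,\mu,\nu]$ with $\lambda\ne222$ and $\mu\ne222$. In the higher cohomology of all the $\cE_{abc}$ together, the only such module is one copy of $[33,33,222]$, which therefore cannot cancel. So none of these modules occurs in $\Tor_3(L)_6$, and only $[33,33,222]$ occurs in $\Tor_2(L)_6$, exactly once. Every module that is not exceptional has this form after a permutation of the labels, so (b) follows from the symmetry of $L$.

For (c), note that if $a=0$ the first label has at most two rows. The only remaining $H^2$ is $H^2(\cE_{400})\cong\bw4(B\otimes C)\otimes B^*\otimes C^*$. An invariant here would require $\Sc_{211}B\otimes\Sc_{211}C\subset\bw4(B\otimes C)$. Cauchy's formula excludes this, as $211$ is not self-conjugate.
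\end{proof}

\section{The quotient $N$ is an extension}\label{sec:quotient}

By Pieri's formula, $U\otimes S_1=[21+111,21+111,21+111]$ is a sum of eight distinct irreducible modules. In particular it contains a unique copy of $F$.

\begin{lemma}\label{lem:pres}
$N$ is the quotient of $U\otimes S$ by the submodule generated by $F\subset U\otimes S_1$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:tR}, $\tR$ is the quotient of $S\oplus(U\otimes S)$ by a space of relations $[111,111,3]\oplus F\subset S_3\oplus(U\otimes S_1)$. Projecting these relations to $U\otimes S_1$ gives a presentation of $N$. The projection kills $[111,111,3]$, which does not occur in $U\otimes S_1$. Any relation that it kills lies in $I_3$, so it suffices to show that no constituent of $F$ occurs in $I_3$.

The modules $[111,111,21]$ and $[111,111,111]$ do not occur in $S_3$, and the other three occur once each. The copies of $[111,21,21]$ and $[21,21,111]$ have the highest weight vectors
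\[
\det(T_{i11},T_{i12},T_{i21})_{i=1,2,3}\quad\text{and}\quad\det(T_{11k},T_{12k},T_{21k})_{k=1,2,3}.
\]
Neither vanishes on the linear space \eqref{eq:fiber}. Exchanging $A$ and $B$ takes care of $[21,111,21]$.
\end{proof}

We now write out these relations. As a $G$-module $U$ is $W^*$; let $u^{ijk}$ be the basis dual to $T_{ijk}$. Then $U\otimes S_1=\fgl(A)\otimes\fgl(B)\otimes\fgl(C)$. In each factor the label $21$ is the traceless part $\fsl$ and the label $111$ is the line of scalars, so
\[
F=(\fgl\otimes1\otimes\fsl)+(1\otimes\fgl\otimes\fsl)+(\fsl\otimes\fsl\otimes1)+(1\otimes1\otimes1).
\]
Put $\alpha^i_p=\frac13\sum_{j,k}u^{ijk}T_{pjk}$ and $\beta^j_q=\frac13\sum_{i,k}u^{ijk}T_{iqk}$. These span $\fgl\otimes1\otimes1$ and $1\otimes\fgl\otimes1$. The defining relations of $N$ become
\begin{equation}\label{eq:rel}
\begin{aligned}
\sum_ju^{ijk}T_{pjr}&=\delta^k_r\alpha^i_p,&\qquad\sum_iu^{ijk}T_{iqr}&=\delta^k_r\beta^j_q,\\
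\sum_ku^{ijk}T_{pqk}&=\delta^j_q\alpha^i_p+\delta^i_p\beta^j_q,&\sum_i\alpha^i_i&=\sum_j\beta^j_j=0.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:ses}
There is a $G$-equivariant exact sequence of graded $S$-modules $0\to K_A\oplus K_B\to N\to L\to0$.
\end{prop}

\begin{proof}
Form the $3\times3$ matrices $T_p=(T_{pjk})_{j,k}$, $u^i=(u^{ijk})_{k,j}$ and $\beta=(\beta^j_q)_{q,j}$. The two relations on the left of \eqref{eq:rel} read
\[
u^iT_p=\alpha^i_p\Id,\qquad T_pu^i=\alpha^i_p\Id+\delta^i_p\beta.
\]
Computing $T_pu^iT_q$ in two ways gives
\[
\alpha^i_qT_p=\alpha^i_pT_q+\delta^i_p\,\beta T_q.
\]
The case $i=p=q$ shows that $\beta T_q=0$ for each $q$. Therefore $\alpha^i_qT_p=\alpha^i_pT_q$ for all $i,p,q$. It follows that the right side of the assignment
\[
w^iv_{p_0}v_{p_1}\cdots v_{p_d}\,z_{j_1k_1}\cdots z_{j_dk_d}\longmapsto\alpha^i_{p_0}T_{p_1j_1k_1}\cdots T_{p_dj_dk_d}
\]
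is symmetric in $p_0,\dots,p_d$, and hence also in the pairs $(j_1,k_1),\dots,(j_d,k_d)$. As $\sum_i\alpha^i_i=0$, the assignment defines an equivariant $S$-linear map $\iota_A\colon K_A\to N$. Exchanging $A$ and $B$ gives $\iota_B\colon K_B\to N$, whose image is generated by the $\beta^j_q$.

To prove injectivity, let $z^{jk}$ be the cofactor of $z_{jk}$ in the matrix $z$, and define an $S$-linear map $U\otimes S\to\Lambda$ by $u^{ijk}\mapsto w^iz^{jk}$. It sends $\alpha^i_p$ to $w^iv_p\det z$ and $\beta^j_q$ to $0$. By cofactor expansion and $\sum w^iv_i=0$ it respects \eqref{eq:rel}, so it induces $\phi\colon N\to\Lambda$. Now $\phi\iota_A$ is multiplication by $\det z$, which is injective, while $\phi\iota_B=0$. So $\iota_A$ is injective and the two images meet in zero. By symmetry $\iota_B$ is injective too.

The cokernel of $\iota_A\oplus\iota_B$ is the quotient of $U\otimes S$ by $F$, the $\alpha^i_p$ and the $\beta^j_q$, that is, by all summands of $U\otimes S_1$ other than $[21,21,21]$. By Proposition~\ref{prop:L}(a), $L$ is generated by $L_2=U$ with relations in degree 3. Since $L_3=[21,21,21]$, it has the same presentation.
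\end{proof}

\section{Counting generators and the proof of the main theorem}\label{sec:proof}

Let $M_d=\Tor_1(R)_d$ be the space of minimal generators of $I$ in degree $d$, and put $K=K_A\oplus K_B$.

\subsection{Degrees at most 5}
By Proposition~\ref{prop:ses} and the dimensions recorded in Section~\ref{sec:sub}, we have, modulo $t^6$,
\[
H_N=H_L+2H_{K_A}\equiv27t^2+528t^3+5265t^4+35559t^5.
\]
Multiplying by $(1-t)^{27}=1-27t+351t^2-2925t^3+\cdots$ gives
\[
(1-t)^{27}H_N\equiv27t^2-201t^3+486t^4-243t^5.
\]
Since $H_I=H_S-H_{\tR}+H_N$, Proposition~\ref{prop:tR} yields
\[
(1-t)^{27}H_I\equiv10t^3+81t^5.
\]
Let $J\subset I$ be the ideal generated by the cubics \eqref{eq:cubics}. Lemma~\ref{lem:nosyz} says that $(1-t)^{27}H_J\equiv10t^3$. Hence $H_{I/J}\equiv81t^5$, and the minimal generators of $I$ in degrees at most 5 are 10 cubics and 81 quintics.

\subsection{Degrees at least 6}
For $d\ge6$ we have $\Tor_1(\tR)_d=0$ and $\Tor_1(K)_d=0$. So \eqref{eq:ses1} and \eqref{eq:ses2} give exact sequences of $G$-modules
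\begin{gather}
\Tor_2(\tR)_d\to\Tor_2(N)_d\to M_d\to0,\label{eq:les1}\\
\Tor_3(L)_d\to\Tor_2(K)_d\to\Tor_2(N)_d\to\Tor_2(L)_d\to0.\label{eq:les2}
\end{gather}
For $d\ge7$ both $\Tor_2(K)_d$ and $\Tor_2(L)_d$ vanish, and therefore $M_d=0$. Only the sextics remain.

\begin{lemma}\label{lem:exc}
$M_6$ has no exceptional constituent.
\end{lemma}

\begin{proof}
The module $[222,222,222]$ occurs in neither $\Tor_2(K)_6$ nor $\Tor_2(L)_6$, so it does not occur in $M_6$. By \eqref{eq:kron2}, the other exceptional constituents of $S_6$ are $[6,222,222]$, $[42,222,222]$ and their permutations, each with multiplicity one.

Consider the ternary cubic $g=\det(x_1T_1+x_2T_2+x_3T_3)$, where $T_p=(T_{pjk})_{j,k}$ as before. The quadrics in the coefficients of a ternary cubic form the module $\Sym^2\Sym^3A=\Sc_6A\oplus\Sc_{42}A$. The first summand is spanned by the coefficients of the square of the cubic, and the second defines the Veronese surface of cubes. The tensor with
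\[
T_1=\operatorname{diag}(0,1,1),\qquad T_2=\operatorname{diag}(1,0,0),\qquad T_3=0
\]
lies in \eqref{eq:fiber} and has $g=x_1^2x_2$, on which neither summand vanishes. So the quadrics in the coefficients of $g$ supply the unique copies of $[6,222,222]$ and $[42,222,222]$ in $S_6$, and neither copy lies in $I$. The same holds with $A$ and $B$ exchanged.

Finally, by the symmetry of $S$ in $A$ and $C$, the copies of $[222,222,6]$ and $[222,222,42]$ consist of quadrics in the $f_m$. They lie in $S_1I$, so they do not occur in $M_6$.
\end{proof}

Take $d=6$ and discard all exceptional constituents from \eqref{eq:les1} and \eqref{eq:les2}. This preserves exactness, and by Lemma~\ref{lem:exc} it does not change $M_6$. The leftmost term of each sequence becomes zero, by Propositions~\ref{prop:tR} and~\ref{prop:L}(b). We are left with
\[
M_6\cong\Tor_2(K_A)_6\oplus\Tor_2(K_B)_6\oplus\mathfrak S_3.[33,33,222].
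\]
By Proposition~\ref{prop:K} this has dimension $840+840+300=1980$, and Theorem~\ref{thm:main} is proved.\qed

\begin{remark}
The nine irreducible summands of $M_6$ obtained in this way are the nine that were found by computer in \cite[Section~5]{AO}.
\end{remark}

\end{document}
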